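\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\ol}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\numberwithin{equation}{section}

\title{The classes of constant cycle subvarieties in Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiberwise multiplication grades the zero-cycles of a $2n$-dimensional variety with a Lagrangian fibration by weights $0,\dots,n$. We prove that the points of an $i$-dimensional constant cycle subvariety meeting a smooth fiber have weight at most $n-i$. For hyper-K\"ahler manifolds fibered over a smooth base with reduced fibers, this yields the injectivity half of Voisin's splitting conjecture, for every $i$ and in every dimension and deformation type. In particular, all their Lagrangian constant cycle subvarieties carry the same zero-cycle. The main tool is a canonical height for subvarieties of abelian schemes whose values are zero-cycles modulo rational equivalence.
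\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the relation between the dimension of a constant cycle subvariety and the class of its points. Varieties are complex and Chow groups have rational coefficients. A subvariety of $X$ is \emph{constant cycle} if its points all have the same class in $\CH_0(X)$.

On a K3 surface, the points of every constant cycle curve represent the Beauville--Voisin class~\cite{BV}. Voisin proposed the following extension of this fact as a geometric form of Beauville's splitting principle~\cite{Be2}. Let $X$ be a projective hyper-K\"ahler manifold of dimension $2n$, and let $S_i\CH_0(X)$ be spanned by the points of constant cycle subvarieties of dimension at least $i$.

\begin{conj}[Voisin~\cite{Vo1}]\label{conj}
For $0\le i\le n$, the natural map
\begin{equation}\label{eq-split}
S_i\CH_0(X)\to \CH_0(X)/F^{2n-2i+1}\CH_0(X)
\end{equation}
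is bijective, where $F^\bullet$ is the Bloch--Beilinson filtration.
\end{conj}

Surjectivity asks for the construction of many constant cycle subvarieties. Injectivity is a constraint on all of them, however they arise. For $i=n$ it says that the Lagrangian ones single out at most one class.

The filtration $S_\bullet$ has been computed in cases with an explicit model: Hilbert schemes of K3 surfaces and Fano varieties of lines~\cite{Vo1}, generalized Kummer varieties~\cite{Lin2}, and moduli spaces of sheaves on K3 surfaces (see~\cite{SYZ,Vi}). For results on deformations of Hilbert schemes, see~\cite{CMP}. On any $X$ with a Lagrangian fibration, Lin~\cite{Lin1} constructed Lagrangian constant cycle subvarieties. In dimension four, under an additional hypothesis, he showed that the subvarieties given by his construction all define the same class. We treat arbitrary constant cycle subvarieties, of any dimension.

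Our setting is more general than that of hyper-K\"ahler manifolds. Let $X$ be a smooth projective variety of dimension $2n$ with a holomorphic $2$-form $\sigma$. Suppose that
\begin{itemize}
\item[$(*)$] a dense open subset $X^\circ\subset X$, on which $\sigma$ is non-degenerate, has a smooth projective morphism $\pi:X^\circ\to B^\circ$ whose fibers are Lagrangian abelian varieties, and $B^\circ$ has a rationally connected smooth compactification.
\end{itemize}
A Lagrangian fibration of a hyper-K\"ahler manifold satisfies $(*)$, since its base is rationally connected~\cite{Lin1}. So do resolutions of singular symplectic varieties with a Lagrangian fibration over a rationally connected base, and Hilbert schemes of points on elliptic surfaces over $\bP^1$ with $p_g>0$.

Choose a divisor $H$ which is ample on the fibers $F$, and let $N=\deg H^n|_F$. The points $x\in F$ such that $N[x]-H^n|_F$ has trivial Albanese image form a finite \'etale cover $\Sigma^\circ\to B^\circ$. They all have the class
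\[
o_X=\tfrac1N\,H^n\cdot[F],
\]
and two of them in the same fiber differ by $N$-torsion~\cite[\S3]{Lin1}. Multiplication by $N+1$ on $F$ is therefore the same whichever of these points is taken as origin. It defines a rational self-map $\phi$ of $X$. The group $\CH_0(X)$ is generated by points of $X^\circ$, so Beauville's decomposition~\cite{Be1} on the fibers gives
\[
\CH_0(X)=\bigoplus_{s=0}^n\CH_0(X)_{(s)},\qquad \CH_0(X)_{(0)}=\bQ\, o_X,
\]
where $\phi_*$ acts on $\CH_0(X)_{(s)}$ by $(N+1)^s$. We call $s$ the \emph{weight}.

\begin{thm}\label{thm-main}
Let $X$ satisfy $(*)$, and let $W\subset X$ be an irreducible constant cycle subvariety of dimension $i$ which meets $X^\circ$. Then the class of a point of $W$ lies in $\bigoplus_{s\le n-i}\CH_0(X)_{(s)}$.
\end{thm}

In particular $o_X$ depends neither on $H$ nor on the fibration. Indeed, the torsion multisections for a second choice are constant cycle, $n$-dimensional and Zariski dense, so one of them meets $X^\circ$. For hyper-K\"ahler manifolds this consequence can also be deduced from Rie\ss's theorem~\cite{Ri} and the recent proof of the SYZ conjecture~\cite{EM}.

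For $X$ hyper-K\"ahler, put $F^{2s-1}=F^{2s}=\bigoplus_{t\ge s}\CH_0(X)_{(t)}$. This is the only possible Bloch--Beilinson filtration: the holomorphic forms on $X$ are spanned by the $\sigma^s$, and $\phi^*\sigma=(N+1)\sigma$ by~\eqref{eq-sigma} below. With this definition the next statement is unconditional.

\begin{thm}\label{thm-HK}
Let $\pi:X\to B$ be a Lagrangian fibration of a projective hyper-K\"ahler manifold over a smooth base.
\begin{enumerate}[i)]
\item The conclusion of Theorem~\ref{thm-main} holds as soon as $W$ meets a reduced fiber.
\item If all fibers are reduced, then~\eqref{eq-split} is injective for every $i$, and the points of every Lagrangian constant cycle subvariety have class $o_X$.
\end{enumerate}
\end{thm}

According to the preprint~\cite{OA}, the base is always smooth. We do not prove all of Conjecture~\ref{conj}: we say nothing about surjectivity for $0<i<n$, nor about subvarieties contained in the union of the non-reduced fibers.

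Both theorems come from a statement about abelian schemes in which no symplectic form appears. For a smooth quasi-projective variety $V$, let $\ol V$ denote a smooth projective compactification; the group $\CH_0(\ol V)$ is independent of the choice. If $A\to V$ is an abelian scheme, then $\CH_0(\ol A)$ is graded by weights as above. Locally on $V$, the sections with constant real coordinates in a basis of the period lattice foliate $A$. This is the \emph{Betti foliation}. For a section $x$, we write $\nabla x:T_V\to\Lie A$ for the component of $dx$ transverse to it.

\begin{thm}\label{thm-height}
Let $A\to V$ be a projective abelian scheme of relative dimension $g$ with a level $3$ structure, and let $i=\dim V$. Let $x$ be a section such that $\nabla x$ is injective at some point. Then there is $\zeta\in\CH_0(\ol V)$ of degree one with
\[
x_*\zeta\in\bigoplus_{s\le g-i}\CH_0(\ol A)_{(s)}.
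\]
\end{thm}

Up to a scalar, and with real coefficients, $\zeta$ is the $i$-th power of the canonically metrized theta bundle restricted to $x$. Its degree is a geometric canonical height. Such intersection \emph{numbers} were constructed by Yuan--Zhang~\cite{YZ} and by Botero--Burgos Gil--Holmes--de Jong~\cite{BBHJ}. They are limits, and Chow groups have no topology. In Section~\ref{sec-product} we show that the approximating zero-cycles stay in a finite-dimensional subspace of $\CH_0$ and converge there. Theorem~\ref{thm-height} is proved in Section~\ref{sec-height}.

Constant cycle subvarieties often violate the hypothesis on $\nabla x$; for Lin's subvarieties $\nabla x=0$. In Section~\ref{sec-lag} we use Gao's theorem on the Betti map~\cite{Gao} and the symplectic form to compensate for this. The Betti map was first applied to Chow groups of Lagrangian fibrations by Voisin~\cite{Vo2}.

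\section{Zero-cycles attached to metrized line bundles}\label{sec-product}

Let $V$ be smooth, irreducible and quasi-projective of dimension $d$. We call $\ol V$ \emph{good} if its boundary $D=\sum_{j\in I}D_j$ has simple normal crossings and each $D_J=\bigcap_{j\in J}D_j$ is empty or connected. Every compactification is dominated by a good one. Let $\Pi\subset\bR^I$ be the union of the faces $\bR_{\ge0}^J$ with $D_J\ne\emptyset$. For a homogeneous function $\psi$ of degree one on $\Pi$, put $\|\psi\|=\sup|\psi(v)|/|v|$, where $|v|=\sum v_j$. We say that $\psi$ is \emph{$C$-convex} if on each face it is a supremum of linear forms with coefficients in $[-C,C]$.

An algebraic line bundle $L$ on $V$ with a continuous metric is \emph{tame} if there are a good $\ol V$, an extension $\ol L$, a constant $C$ and a $C$-convex function $\psi$ with the following property. Near a point of $\ol V$ lying exactly on the divisors $D_j=\{q_j=0\}$, $j\in J$, a local generator $e$ of $\ol L$ satisfies
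\begin{equation}\label{eq-tame}
-\log\|e\|=\psi\big((-\log|q_j|)_{j\in J}\big)+O(1).
\end{equation}
The function $\psi$ is determined by $\ol L$. Tameness is preserved by pullback along any morphism, because on suitable good compactifications each $q_j$ pulls back to a unit times a monomial. It is also preserved by tensor products. Let $P(V)$ be the $\bQ$-span of the tame bundles in the group of isometry classes of metrized line bundles, tensored with $\bQ$.

\begin{pro}\label{pro-product}
There are symmetric multilinear maps
\[
P(V)^d\to\CH_0(\ol V)_\bR,\qquad (L_1,\dots,L_d)\mapsto\la L_1\cdots L_d\ra,
\]
with the following properties.
\begin{enumerate}[i)]
\item If $f:V'\to V$ is dominant and generically finite, then
\[
f_*\la f^*L_1\cdots f^*L_d\ra=\deg f\cdot\la L_1\cdots L_d\ra .
\]
\item Let $p:A\to V$ be a projective abelian scheme of relative dimension $g$, and let $M_1,\dots,M_g\in P(A)$. Then
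\[
\la p^*L_1\cdots p^*L_d\cdot M_1\cdots M_g\ra=\Gamma_*\la L_1\cdots L_d\ra,
\]
where $\Gamma_*:\CH_0(\ol V)\to\CH_0(\ol A)$ sends $v\in V$ to $(M_1\cdots M_g)|_{A_v}$.
\end{enumerate}
\end{pro}

A continuous rational piecewise linear (PL) function $\psi$ on $\Pi$ defines a $\bQ$-Cartier divisor $D(\psi)$ on a toroidal modification of $\ol V$. The sign is chosen so that $D(l)=\sum l_jD_j$ for a linear form $l$. Pullbacks to modifications are omitted from the notation.

\begin{lem}\label{lem-nef}
Let $R$ be a $\bQ$-divisor on $\ol V$ such that $R+D(l)$ is nef for all $l\in[-C,C]^I$. If $\psi$ is PL and $C$-convex, then $R+D(\psi)$ is nef.
\end{lem}

\begin{proof}
Let $y$ be a point of the modification, lying over the open stratum of $D_J$. Choose a linear piece $l$ of $\psi|_{\bR^J_{\ge0}}$ which agrees with $\psi$ on the cone of $y$, and put $l_j=-C$ for $j\notin J$. Since $\psi$ is convex and $C$-Lipschitz on each face, $l\le\psi$ on $\Pi$. Thus $D(\psi)-D(l)$ is effective and avoids $y$. Hence $R+D(\psi)$ has non-negative degree on every curve through $y$.
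\end{proof}

\begin{lem}\label{lem-bound}
Let $\psi_1,\dots,\psi_r$ be PL, with $\psi_2,\dots,\psi_r$ $C$-convex. The pushforward of $D(\psi_1)\cdots D(\psi_r)$ to $\CH^r(\ol V)$ has the form $\sum_{|\alpha|=r}c_\alpha\prod_j D_j^{\alpha_j}$ with $|c_\alpha|\le K\|\psi_1\|$, where $K$ depends only on $C$ and $r$.
\end{lem}

\begin{proof}
The boundary defines a smooth morphism from $\ol V$ to the quotient stack of the toric variety of $\Pi$ by its torus. The modification and the $D(\psi_a)$ are pulled back along this morphism. The equivariant Chow ring of the toric variety has as a basis the monomials $\prod D_j^{\alpha_j}$ whose support is a face of $\Pi$~\cite{Br}. As flat pullback commutes with proper pushforward, we get an expression of the stated form. Restricting to the affine chart of $J=\operatorname{supp}\alpha$ shows that $c_\alpha$ depends only on the restrictions of the $\psi_a$ to $\bR_{\ge0}^J$.

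We may therefore compute $c_\alpha$ on $(\bP^r)^J$, with boundary $E=\sum E_j$ consisting of one hyperplane from each factor. There
\[
c_\alpha=\deg\Big(D(\psi_1)\cdots D(\psi_r)\prod_{j\in J}E_j^{\,r-\alpha_j}\Big).
\]
We may take $C$ integral. For $a\ge2$ write $D(\psi_a)=N_a-CE$. The divisor $N_a$ is nef by Lemma~\ref{lem-nef}, and $N_a\le 2CE$. Moreover $-\|\psi_1\|E\le D(\psi_1)\le\|\psi_1\|E$. Expand the product. Inequalities between divisors are preserved by intersecting with nef classes, so each term is bounded by a constant times $\|\psi_1\|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-product}]
An \emph{approximation} of a $C$-convex function $\psi$ is a sequence of PL functions $\psi_k$, all $C'$-convex for a single $C'$, with $\|\psi_k-\psi\|\to0$. To obtain one, let $\psi_k$ be on each face the largest convex homogeneous function such that $\psi_k(v)\le\lceil\psi(v)\rceil$ for all integral $v$ with $|v|=k$. These functions are compatible with restriction to faces, and $\|\psi_k-\psi\|=O(1/k)$. A linear piece $l$ of $\psi_k$ equals $\lceil\psi\rceil$ at a spanning set of such points $v$. Given indices $a\ne b$, one of these points has $v_b\ge1$, and comparison with $v+e_a-e_b$ gives $l_a-l_b\le2C+1$. Since $|l(v)|\le Ck+1$, the coefficients of $l$ are bounded independently of $k$.

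Given tame bundles $L_1,\dots,L_d$, choose a common good $\ol V$ and approximations $\psi_{a,k}$ of their functions $\psi_a$. Let $z_k$ be the pushforward to $\ol V$ of
\[
\prod_{a=1}^d\big(\ol L_a+D(\psi_{a,k})\big).
\]
By Lemma~\ref{lem-bound}, the $z_k$ lie in the finite-dimensional subspace of $\CH_0(\ol V)$ spanned by monomials in the $\ol L_a$ and the $D_j$. Changing one factor at a time, the same lemma shows that $(z_k)$ is a Cauchy sequence, and that its limit is independent of the approximations. Define $\la L_1\cdots L_d\ra$ to be this limit.

Changing $\ol L_a$ changes $\psi_a$ by a compensating integral linear form, so the limit is unaffected. Sums of approximations are approximations, so the product is additive in each variable and extends to $P(V)$. Pullbacks of approximations are approximations, so i) follows from the projection formula for each $k$. The case $f=\mathrm{id}$ shows independence of $\ol V$.

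For ii), use on $\ol A$ the pullbacks of approximations for the $L_a$. For fixed $k$, their product is the pullback of a zero-cycle on a smooth model of $\ol V$, and this zero-cycle can be moved into $V$. The full product is then $\Gamma_*z_k$, and we pass to the limit.
\end{proof}

\section{The canonical zero-cycle of a section}\label{sec-height}

This section proves Theorem~\ref{thm-height}, whose notation we keep. Let $p:A\to V$ be the projection. Let $\theta$ be a symmetric, relatively ample line bundle on $A$, rigidified along the zero section. It carries a canonical metric, for which $[m]^*\theta\simeq\theta^{m^2}$ and the isomorphism of the theorem of the cube are isometries. The curvature $\omega$ is semipositive, and its kernel is the Betti foliation. Put $Q=x^*\theta$.

\begin{lem}\label{lem-tame}
The metrized bundles $Q$ and $\theta$ are tame.
\end{lem}

\begin{proof}
The argument for $Q$ applies to any section, and $\theta$ is the case of the tautological section over $A$. The level structure makes the local monodromies unipotent, and $\theta^2$ is a pullback of the Poincar\'e bundle. By Burgos Gil--Holmes--de Jong~\cite[Theorem 1.1]{BHJ}, formula~\eqref{eq-tame} holds near each boundary point, with a function which is the sum of a linear form and
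\[
f(t)={}^t\Big(\sum t_jS_jc_j\Big)\Big(\sum t_jS_j\Big)^{-1}\Big(\sum t_jS_jc_j\Big).
\]
Here the $c_j$ are real vectors and the $S_j$ are positive semidefinite matrices with positive definite sum. For positive $t_j$ we have
\[
f(t)=\max_u\sum_j t_j\big(2\,{}^tuS_jc_j-{}^tuS_ju\big).
\]
Write each $S_j$ as a sum of semidefinite matrices of rank one. The maximizing $u$ is then the solution of a weighted least squares problem. By Cramer's rule and the Cauchy--Binet formula, it is a convex combination of the solutions of the non-singular square subsystems, which do not depend on $t$. Thus $u$ stays bounded and $f$ is $C$-convex for some $C$. The local functions glue because they are unique and the strata are connected.
\end{proof}

The next lemma is a numerical statement of a familiar kind; compare~\cite{YZ,BBHJ}.

\begin{lem}\label{lem-pos}
We have $\deg\la Q^i\ra>0$.
\end{lem}

\begin{proof}
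We may assume that $V$ is affine and, after replacing $\theta$ by a power, that $\theta=\iota^*\cO(1)$ for an embedding $\iota$ of $A$ in a projective space. Let $g_D\ge1$ be a Green function of the boundary of a good $\ol V$. The logarithm of the ratio of the Fubini--Study metric to the canonical metric is bounded in absolute value by $C_1\,g_D\circ p$. This is the Silverman--Tate estimate~\cite{Si}: the Nullstellensatz gives such a bound for the two Fubini--Study metrics on $[2]^*\theta\simeq\theta^4$, and one sums Tate's series.

On a modification of $\ol V$ which is an isomorphism over $V$, the class $N_m=m^{-2}(\iota\circ mx)^*\cO(1)$ is a nef extension of $Q$. Choose a closed ball $\Omega\subset V$ on which $\nabla x$ is injective. Over $\Omega$ we have $\iota^*\omega_{FS}\ge c\,\omega$ for some $c>0$. Therefore
\[
\deg N_m^i\ge c^i\int_\Omega(x^*\omega)^i>0,
\]
with a lower bound independent of $m$.

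Let $Q_k=\ol Q+D(\psi_k)$ come from an approximation of the function $\psi$ of $Q$. Comparing metrics shows that $N_m-Q_k$ is a boundary divisor between $-\varepsilon D$ and $\varepsilon D$, where $\varepsilon=\|\psi_k-\psi\|+C_1m^{-2}$. By Lemma~\ref{lem-nef} there is an ample $R$ such that all $Q_k+R$ are nef. The nef classes $Q_k+R$, $R$ and $N_m$ are bounded above by a fixed ample class. As in Lemma~\ref{lem-bound}, it follows that $\deg Q_k^i-\deg N_m^i=O(\varepsilon)$. Let $k$ and $m$ tend to infinity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-height}]
We may assume $i>0$. We write $Q$ also for $p^*Q$. Let $t_x$ be translation by $x$, and define $\ell\in P(A)$ by $t_x^*\theta=\theta+2\ell+Q$. The theorem of the cube gives
\[
t_{mx}^*\theta=\theta+2m\ell+m^2Q,\qquad t_{mx}^*\ell=\ell+mQ,\qquad [m]^*\ell=m\ell .
\]
If $a+b+c=g+i$, then Proposition~\ref{pro-product}~i), applied to $[m]$, gives
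\[
[m]_*\la\theta^a\ell^bQ^c\ra=m^{2g-2a-b}\la\theta^a\ell^bQ^c\ra .
\]
For $m\ge2$ the only eigenvalues of $[m]_*$ on $\CH_0(\ol A)$ are $1,m,\dots,m^g$. So this class vanishes when $a>g$. Applying Proposition~\ref{pro-product}~i) to $t_{mx}$, we obtain
\begin{equation}\label{eq-rel}
\big\la(\theta+2m\ell+m^2Q)^{g+1}\cdot\Psi\big\ra=0
\end{equation}
for every integer $m$ and every homogeneous polynomial $\Psi$ of degree $i-1$ in $\theta,\ell,Q$. In the Chow ring of the open variety $A$ such relations are well known (see~\cite{GZ}); here they hold on $\ol A$.

Let $g-i<s\le g$. The coefficient of $m^{2g+2-s}$ in $(\theta+2m\ell+m^2Q)^{g+1}$ is congruent to $2^s\binom{g+1}{s}\ell^sQ^{g+1-s}$ modulo $Q^{g+2-s}$. Take $\Psi=\theta^{g-s}Q^{i+s-g-1}$ in~\eqref{eq-rel}. Multiples of $Q^{i+1}$ contribute zero by Proposition~\ref{pro-product}~ii), so
\begin{equation}\label{eq-van}
\la\theta^{g-s}\ell^sQ^i\ra=0 .
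\end{equation}

On a fiber $A_v$, the cycle $\theta^g$ is a positive multiple $\nu[0]$ of the origin. Translating gives
\[
(\theta-2m\ell)^g|_{A_v}=\nu\,[mx(v)]=\nu\sum_s m^s[x(v)]_{(s)} .
\]
Thus $\theta^{g-s}\ell^s|_{A_v}$ is a fixed non-zero multiple of $[x(v)]_{(s)}$. By Proposition~\ref{pro-product}~ii), equation~\eqref{eq-van} says that $x_*\la Q^i\ra$ has no component of weight $s$.

The classes $\zeta$ for which $x_*\zeta$ has no component of weight greater than $g-i$ form a $\bQ$-subspace of $\CH_0(\ol V)$. Its real span contains $\la Q^i\ra$, so by Lemma~\ref{lem-pos} it contains a class of degree one.
\end{proof}

\section{Constant cycle subvarieties in Lagrangian fibrations}\label{sec-lag}

Let $X$ satisfy $(*)$. A morphism $j:A\to X$ from a projective abelian scheme is called \emph{graded} if $j_*$ sends $\CH_0(A_u)_{(s)}$ to $\CH_0(X)_{(s)}$ for every fiber $A_u$ and every $s$. We deduce Theorems~\ref{thm-main} and~\ref{thm-HK} from one statement.

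\begin{pro}\label{pro-lag}
Let $A\to U$ be a projective abelian scheme of relative dimension $g$ over a smooth variety, and let $j:A\to X$ be graded. Assume that
\begin{enumerate}[a)]
\item the image of the zero section is constant cycle;
\item $j^*\sigma$ vanishes on the fibers, and the induced pairing $\beta:T_U\otimes\Lie A\to\cO_U$ gives an injection $T_{U,u}\to(\Lie A_u)^\vee$ for every $u$.
\end{enumerate}
Let $W\subset A$ be irreducible of dimension $i$, and suppose that all points of $j(W)$ have the same class $\xi$. Then $\xi\in\bigoplus_{s\le g-i}\CH_0(X)_{(s)}$.
\end{pro}

We use Gao's theorem in the following form.

\begin{thm}[{Gao~\cite[Theorem 1.1]{Gao}}]\label{thm-gao}
Let $x$ be a section of an abelian scheme $A'\to V$ whose multiples are Zariski dense in $A'$. After a dominant \'etale base change, there is an abelian subscheme $A_1\subset A'$ such that the generic rank of $\nabla x$ is $b+e$. Here $b$ is the relative dimension of $A_1$, and $e$ is the dimension of the image of $V$ in the universal abelian variety under the map classifying $(A'/A_1,\ x\bmod A_1)$.
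\end{thm}

The constant families which occur in this theorem are controlled by the Abel--Jacobi map.

\begin{lem}\label{lem-AJ}
Let $T$ be a smooth curve, $E$ an abelian variety, and $z\in E$ a point whose multiples are Zariski dense. Let $f:T\times E\to X$ be a morphism such that $f^*\sigma$ vanishes on each $\{t\}\times E$. If the classes $[f(t,0)]$ and $[f(t,z)]$ are independent of $t$, then $f^*\sigma=0$.
\end{lem}

\begin{proof}
The closure of the graph of $f$ defines a family of $1$-cycles $Z_c$, $c\in E$, on $\ol T\times X$. Let $\Lambda$ be the quotient of $H_2(X,\mathbf Z)$ by the saturation of the subgroup of algebraic classes. Compose the Abel--Jacobi map of $Z_c-Z_0$ with the projection of $H_3(\ol T\times X)$ to $H_1(\ol T)\otimes\Lambda$. This gives a homomorphism of complex tori
\[
\alpha:E\to J\big(H_1(\ol T)\otimes\Lambda\big).
\]
By the Bloch--Srinivas principle~\cite[Theorem 10.19]{Vo3}, a non-zero multiple of $Z_z-Z_0$ is rationally equivalent to $\ol T\times z_0+\sum\{t_k\}\times R_k$, with $z_0$ a zero-cycle and the $R_k$ one-cycles on $X$. The Abel--Jacobi invariant of such a cycle is killed by our projection. Hence $\alpha(z)$ is torsion, and $\alpha=0$ by density.

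The induced map $H_1(E)\to H_1(\ol T)\otimes\Lambda$ is therefore zero. Since $\sigma$ defines a linear form on $\Lambda$, the class of the holomorphic form $f^*\sigma$ on $\ol T\times E$ has no component in $H^1(\ol T)\otimes H^1(E)$. Its other components vanish by type and by hypothesis, so $f^*\sigma=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-lag}]
\emph{Step 1: the symplectic form.} By a), the images of the torsion multisections of $A$ are constant cycle. They are isotropic by the Mumford--Roitman theorem~\cite[Proposition 10.24]{Vo3}. By density, every Betti leaf is isotropic for $j^*\sigma$. In the Betti splitting $T_A=T_U\oplus\Lie A$ we thus have
\begin{equation}\label{eq-sigma}
j^*\sigma\big((u,w),(u',w')\big)=\beta(u,w')-\beta(u',w).
\end{equation}
Let $V$ be \'etale over the smooth locus of $W$. Let $x$ be the tautological section of $A_V$, and let $h$ be the differential of $V\to U$. The map $(h,\nabla x)$ is injective. Since $j(W)$ is isotropic,
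\begin{equation}\label{eq-sym}
\beta(hu,\nabla x(u'))=\beta(hu',\nabla x(u))\qquad(u,u'\in T_V).
\end{equation}
We shall freely make dominant \'etale base changes. We may also replace $x$ by $mx$ for $m>0$. This preserves the two properties above and replaces $\xi$ by $\sum m^s\xi_{(s)}$.

\emph{Step 2: splitting the section.} After these operations, the multiples of $x$ are dense in an abelian subscheme $A'\subset A_V$. Take $A_1$, $b$ and $e$ from Theorem~\ref{thm-gao}, and a complement $A_2$ of $A_1$ in $A'$ up to isogeny. We may assume that $x=y+z$, with $y$ and $z$ sections of $A_1$ and $A_2$, and that $A_2$ has a polarization and a level structure. Let $\mu$ be the map classifying $(A_2,z)$. Its image has dimension $e$, and we shrink $V$ so that $d\mu$ has rank $e$ everywhere. Put $K=\ker d\mu$.

The map $\nabla z$ vanishes on $K$, and $\nabla y$ has rank at most $b$. Consider the non-empty Euclidean open set where $\nabla x=(\nabla y,\nabla z)$ has rank $b+e$. There $\ker\nabla z=K$, and
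\begin{equation}\label{eq-onto}
\nabla y:K\to\Lie A_1\quad\text{is surjective.}
\end{equation}
In particular the Betti coordinates of $y$ form a submersion, so they are rational at some point $v_0$ of this set. Passing to a multiple of $x$, we may assume $y(v_0)=0$.

Let $V_0$ be a Zariski neighborhood of $v_0$ in $\{y=0\}$. Along this locus $\nabla y$ is the ordinary normal derivative, so it is algebraic. We may therefore assume that $V_0$ is smooth and irreducible of codimension $b$, and that~\eqref{eq-onto} holds on all of $V_0$. Then $\mu|_{V_0}$ has constant rank $e$. Its fibers have tangent space
\[
K_0=K\cap\ker\nabla y,\qquad\dim K_0=i-e-b.
\]
On $V_0$ we have $x=z$. After an \'etale base change of $V_0$ and passage to a multiple, $z$ lies in an abelian subscheme $A_3\subset A_2|_{V_0}$ such that the multiples of $z(v)$ are dense in $A_{3,v}$ for very general $v\in V_0$.

\emph{Step 3: the dimension of $A_3$.} Fix a very general $v\in V_0$. Since $\nabla x$ vanishes on $K_0$, the map $h$ is injective on $K_0$. By b), the annihilator of $h(K_0)$ in $\Lie A_v$ has dimension $g-(i-e-b)$.

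This annihilator contains $\Lie A_{1,v}$. Indeed, for $u\in K_0$ and $u'\in K$, equation~\eqref{eq-sym} reads $\beta(hu,\nabla y(u'))=0$, and we apply~\eqref{eq-onto}.

It also contains $\Lie A_{3,v}$. Given $0\ne u\in K_0$, choose a smooth curve $T$ through $v$, tangent to $u$ and contained in a fiber of $\mu|_{V_0}$. Over $T$ the pair $(A_2,z)$ is constant, so $j$ induces a morphism
\[
f:T\times A_{3,v}\subset T\times A_{2,v}\to X .
\]
We have $[f(t,z(v))]=\xi$, and $[f(t,0)]$ is constant by a). Lemma~\ref{lem-AJ} gives $f^*\sigma=0$, whence $\beta(hu,\Lie A_{3,v})=0$.

The two Lie algebras meet trivially. So the relative dimension $g_3$ of $A_3$ satisfies $b+g_3\le g-(i-e-b)$, that is,
\[
g_3-e\le g-i .
\]

\emph{Step 4: conclusion.} At points of $V_0$ close to $v_0$, the restriction of $\nabla z$ to $T_{V_0}$ has rank $e$. Choose a smooth $e$-dimensional subvariety $V_1\subset V_0$ on which $\nabla z$ is somewhere injective. After adding a level structure, Theorem~\ref{thm-height} applies to the section $z$ of $A_3|_{V_1}$. It provides $\zeta\in\CH_0(\ol{V_1})$ of degree one such that $z_*\zeta$ has weights at most $g_3-e$. Every point of $V_1$ is sent by $j\circ z$ to the class $\xi$, so $\xi=j_*z_*\zeta$. As $j$ is graded, $\xi$ has weights at most $g_3-e\le g-i$.
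\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $U$ be a component of $\Sigma^\circ$. Then $A=X^\circ\times_{B^\circ}U$ is an abelian scheme over $U$, and the projection $j:A\to X^\circ$ is finite \'etale. It is graded by the definition of the weights. Condition a) holds because the points of $\Sigma^\circ$ have class $o_X$. Condition b) holds because the fibers are Lagrangian and $\sigma$ is non-degenerate. Apply Proposition~\ref{pro-lag} to a component of $j^{-1}(W)$.
\end{proof}

For singular fibers we use the theorem of de Cataldo--Kim--Schnell~\cite[Theorem A]{dCKS}, in its algebraic form. For a projective Lagrangian fibration over a smooth base $B$, there is a smooth commutative group scheme $G\to B$ which acts on $X$ over $B$. Its Lie algebra is $\Omega_B^1$, and a covector $\eta$ acts by the vector field dual to $\pi^*\eta$ under $\sigma$.

\begin{proof}[Proof of Theorem~\ref{thm-HK}]
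Part ii) follows from i), because $F^{2n-2i+1}$ is the sum of the pieces of weight greater than $n-i$.

To prove i), let $Z=\pi(W)$ and let $b\in Z$ be very general. The map $\pi$ is flat, being equidimensional between smooth varieties, so $X_b$ is reduced. Write $G_b$ for the neutral component of the fiber of $G$. Let $L_b\subset G_b$ be the maximal connected affine subgroup and let $\delta=\dim L_b$. The quotient $A_b=G_b/L_b$ is an abelian variety of dimension $n-\delta$. Write $q\approx q'$ if the points $q,q'\in X_b$ are joined by a chain of rational curves in $X_b$. The group $G_b$ preserves this relation.

Let $Y$ be a component of $X_b$. At a general point $y\in Y$ the map $\pi$ is smooth, so the orbit $G_by$ is open in $Y$. This is the only use of reducedness. The closure $P$ of $L_by$ is unirational of dimension $\delta$. The bundle $G_b\times^{L_b}P$ over $A_b$ is proper, so the action map
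\begin{equation}\label{eq-bundle}
G_b\times^{L_b}P\to Y
\end{equation}
is surjective. Hence for any $q,q'\in Y$ there is $\gamma\in G_b$ with $q\approx\gamma q'$. As $X_b$ is connected, the same holds for any $q,q'\in X_b$.

Let $\Sigma$ be the closure of $\Sigma^\circ$, and choose $q_0\in\Sigma\cap X_b$. By Borel's theorem, the closure of $L_bq_0$ contains a point $q_1$ fixed by $L_b$, and $q_1\approx q_0$. The orbit map of $q_1$ defines $j:A_b\to X_b$. Choose $Y$ to contain a component of $W\cap X_b$. By the previous paragraph we may choose $y$ in the open orbit so that $y\approx q_1$. Then the image under~\eqref{eq-bundle} of the fiber over $a\in A_b$ consists of points $q\approx j(a)$.

These choices can be made over an algebraic closure of $\bC(Z)$. They then spread out over a variety $U$ which is \'etale over the smooth locus of $Z$. We obtain an abelian scheme $A\to U$ and a morphism $j:A\to X$. It suffices to check the equalities of classes below at very general points, since rational equivalence specializes. Take a component of the preimage of $W$ under the spread-out map~\eqref{eq-bundle} which dominates $W$, and let $W'$ be the closure of its image in $A$. Then $\dim W'\ge i-\delta$, and the points of $j(W')$ have the same class as those of $W$.

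We check the hypotheses of Proposition~\ref{pro-lag}. Condition a) holds because $[q_1]=[q_0]=o_X$. The tangent spaces to the fibers of $A$ are spanned by the vector fields attached to covectors $\eta$, and the contraction of $j^*\sigma$ with such a field is the pullback of $\eta$. Since $U\to B$ is an immersion, b) follows.

It remains to see that $j$ is graded. Put $m=N+1$ and let $\gamma\in G_b$. As $G$ is smooth and every component of $\Sigma$ dominates $B$, there is a morphism $t\mapsto(\gamma_t,q_t)$ from a smooth curve to $G\times_B\Sigma$ which passes through $(\gamma,q_0)$ and lies generically over $B^\circ$. For general $t$ we have $\phi(\gamma_tq_t)=\gamma_t^mq_t$. Specializing gives $\phi_*[\gamma q_0]=[\gamma^mq_0]$. Therefore $\phi_*[j(a)]=[j(ma)]$ for $a\in A_b$, as required.

By Proposition~\ref{pro-lag}, the class of a point of $W$ has weights at most
\[
(n-\delta)-\dim W'\le n-i .\qedhere
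\]
\end{proof}

\end{document}
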